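\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[plainpages,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{question}[subsection]{Question}

\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\X}{{\mathcal X}}
\newcommand{\m}{{\mathfrak m}}

\begin{document}

\title[Hilbert series of Milnor algebras]
{Hilbert series of Milnor algebras of plane curves, and the exponents of 3-syzygy curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

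\begin{abstract}
We prove a theorem of Macaulay type for the Milnor algebras of reduced complex plane curves of degree $d$. Three elementary conditions on the Hilbert series are necessary, and they are sufficient outside one explicit family, which we leave undecided. Apart from that family, every Hilbert series of an ideal generated by three coprime forms of degree $d-1$ is the Hilbert series of a Jacobian ideal. The number of Hilbert series of Milnor algebras in degree $d$ therefore lies between $(11/12-o(1))2^d$ and $2^d$. We also show that any finite scheme imposing independent conditions in degree $d-3$ has the Hilbert function of the singular scheme of an irreducible curve of degree $d$, and we determine all the exponents of 3-syzygy curves.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S=\C[x,y,z]$ has its standard grading, $C:f=0$ is a reduced curve of degree $d\geq 2$ in $\PP^2$, and $n=d-1$. The partial derivatives of $f$ generate the Jacobian ideal $J_f$, which defines the {\it singular scheme} of $C$. We write $M(f)=S/J_f$ for the Milnor algebra and $AR(f)\subset S^3$ for the module of syzygies of $(f_x,f_y,f_z)$. When $AR(f)$ has $m$ minimal generators, of degrees $d_1\leq\dots\leq d_m$, one says that $C$ is an {\it $m$-syzygy curve} with {\it exponents} $d_1,\dots,d_m$.

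The Hilbert series of $M(f)$ determines the minimal degree $mdr(f)=d_1$, the total Tjurina number, the coincidence and stability thresholds, and the Hilbert function of the Jacobian module. Restrictions on these invariants were found by du Plessis and Wall \cite{dPW} and by Dimca and Sticlaru \cite{DS3}. In this paper we ask which Hilbert series actually occur in a given degree. This is the Hilbert series part of a question of Dimca and Sticlaru on graded Betti numbers, see \cite[Question 2.2]{DSBetti}.

Let $J$ be an ideal generated by three forms of degree $n$ without common factor, and let $R\subset S^3$ be their syzygy module. We set
$$\rho_k=\dim R_k-2\dim R_{k-1}+\dim R_{k-2},$$
and write $\rho(f)=(\rho_k(f))_{k\geq0}$ when $R=AR(f)$. Thus $\rho_k$ is the number of minimal generators of $R$ of degree at most $k$, minus the number of minimal relations of degree at most $k$. This sequence is equivalent to the Hilbert series, since
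\begin{equation}
\label{HS}
\sum_j\dim (S/J)_j\,T^j=\frac{1-3T^n}{(1-T)^3}+\frac{T^n}{(1-T)^2}\sum_{k\geq 0}\rho_kT^k.
\end{equation}
We use the symbol $[P]$ for $1$ if the statement $P$ holds, and for $0$ otherwise.

\begin{ex}
\label{ex1}
A free curve has $\rho_k=[k\geq d_1]+[k\geq d_2]$. By \cite[Proposition 2.1]{DS3}, a 3-syzygy curve has
$$\rho_k=[k\geq d_1]+[k\geq d_2]+[d_3\leq k<d_1+d_2+d_3-n].$$
\end{ex}

\begin{defn}
\label{defadm}
A sequence $\rho=(\rho_k)_{k\geq 0}$ of non-negative integers is {\it $n$-admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $\rho_{k+1}\geq\min(\rho_k,2)$ for all $k$.
\item[(A2)] For some $s\geq 0$, one has $\rho_k\geq 3$ for $n\leq k<n+s$ and $\rho_k=2$ for $k\geq n+s$.
\item[(A3)] $\sum_{k\geq 0}(2-\rho_k)=n$.
\end{enumerate}
Such a sequence is {\it pinched} if $\rho_{n-1}=2$, $\rho_n\geq 3$, and $\rho_k\geq 3$ for some $k<n-1$.
\end{defn}

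Our main result is the following.

\begin{thm}
\label{thmMAIN}
Let $d\geq 2$ and $n=d-1$.
\begin{enumerate}
\item The sequence $\rho$ of any three forms of degree $n$ without common factor is $n$-admissible. In particular, so is $\rho(f)$ for every reduced curve $f=0$ of degree $d$.
\item Every $n$-admissible sequence which is not pinched equals $\rho(f)$ for some reduced curve $f=0$ of degree $d$.
\end{enumerate}
\end{thm}

So, outside the pinched case, being the partial derivatives of one polynomial places no restriction on the Hilbert series of three forms. The theorem falls short of a full classification, since we do not know whether all pinched sequences occur. The first one appears in degree $7$, and it does occur, see Example \ref{ex7}. The next statement measures what is left. In it $\Phi_k$ denotes the $k$-th Fibonacci number, with $\Phi_1=\Phi_2=1$.

\begin{cor}
\label{corCOUNT}
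The number $N_d$ of Hilbert series of Milnor algebras of reduced plane curves of degree $d$ satisfies
$$\Big(\frac{11}{12}-o(1)\Big)2^d\leq N_d\leq 2^d-\Phi_{d+1}.$$
The upper bound is an equality for $d\leq 7$.
\end{cor}

The two results that follow have no exceptional cases. The first one settles the range $mdr(f)=d-1$.

\begin{thm}
\label{thmSING}
Let $Z\subset\PP^2$ be a finite scheme with $H^1(\I_Z(d-3))=0$, where $d\geq3$. Then there is an irreducible curve of degree $d$ whose singular scheme has the same Hilbert function as $Z$.
\end{thm}

The second one is the converse of \cite[Theorem 2.4]{DS3} for $m=3$. It answers \cite[Question 2.2]{DSBetti} for 3-syzygy curves, and in particular for plus-one generated curves.

\begin{thm}
\label{thm3syz}
There is a 3-syzygy curve of degree $d$ with exponents $(d_1,d_2,d_3)$ if and only if
$$d_1\leq d_2\leq d_3\leq d-1\quad\text{and}\quad d_1+d_2\geq d.$$
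\end{thm}

Earlier existence results concern special sequences, single invariants or low degrees. Free and nearly free curves with all possible exponents are constructed in \cite{DSexp}. The maximal Tjurina curves, studied in \cite{DSmax,MT}, correspond to the sequences $(0,\dots,0,m,2,2,\dots)$. The values of the Bourbaki degree are studied in \cite{ALS}. Ideals generated by three forms of low degree are compared with Jacobian ideals in \cite{JMNR}.

\medskip

In the second section we prove Theorem \ref{thmMAIN} (1), using the duality between syzygies and defects of linear systems from \cite{DBull}. We also record two additivity formulas.

In the third section we consider the union of a curve with some lines through a point. Adding all the non-transversal lines is the construction of free curves in \cite{DIPS}. We omit some of these lines, and in this way prescribe the Bourbaki ideal. This proves Theorem \ref{thm3syz}. Applied to Laguerre polynomials, it also gives the sequences with $\rho_n=2$.

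These sequences are an exponentially small proportion of the admissible ones, and the main construction comes in the fourth section. There we interpolate singularities of type $x^a+y^b$ placed on multiple lines. The method goes back to Hirschowitz \cite{Hi} and to Greuel, Lossen and Shustin \cite{GLS}. Here no loss in the degree can be allowed, and we reach the exact degree by means of binomial determinants \cite{GV}.

In the final section we combine the constructions. We also show that, for the cohomology of a given rank two bundle, pinching can affect only the lowest possible degree, see Corollary \ref{corBUNDLE}.

\section{Results involving finite schemes}

For a finite, possibly empty, scheme $Z\subset\PP^2$ with saturated ideal $I_Z$, put
$$H_Z(j)=\dim (S/I_Z)_j,\qquad \delta_Z=-\Delta^2H_Z,$$
where $\Delta H(j)=H(j)-H(j-1)$. Let $\alpha$ be the initial degree of $I_Z$. Since $\Delta H_Z$ is the Hilbert function of an Artinian quotient of a polynomial ring in two variables, one has the standard relations
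\begin{equation}
\label{cast}
\delta_Z(j)=0\ \ (j<0),\qquad \delta_Z(j)=-1\ \ (0\leq j<\alpha),\qquad \delta_Z(j)\geq 0\ \ (j\geq\alpha),
\end{equation}
and $\sum_j\delta_Z(j)=0$. For Jacobian ideals, the next lemma is a form of \cite[Theorem 1]{DBull}.

\begin{lem}
\label{lemdual}
Let $g_1,g_2,g_3$ be forms of degrees $n_1,n_2,n_3$ without common factor, defining the scheme $Z$. Let $N=n_1+n_2+n_3$ and let $R'\subset\oplus_iS(-n_i)$ be their syzygy module. Then
$$\Delta^2\dim R'_k=\sum_{i=1}^3[k\geq N-n_i]-[k\geq N]+\delta_Z(N-1-k).$$
In particular, if all the $n_i$ are equal to $n$, then
\begin{equation}
\label{rhoZ}
\rho_k=3[k\geq n]-[k\geq 2n]+\delta_Z(2n-1-k).
\end{equation}
\end{lem}

\proof
The kernel $\E$ of $\oplus_i\OO(-n_i)\to\I_Z$ is a rank two bundle with determinant $\OO(-N)$. Hence $R'_k=H^0(\E(k))$ is dual to $H^2(\E(j))$, where $j=N-3-k$. The exact sequence
$$0\to H^1(\I_Z(j))\to H^2(\E(j))\to\oplus_iH^2(\OO(j-n_i))\to H^2(\OO(j))\to 0$$
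gives
$$\dim R'_k=\sum_i\dim S_{k-N+n_i}-\dim S_{k-N}+\deg Z-H_Z(N-3-k).$$
Now take second differences.
\endproof

\proof[Proof of Theorem \ref{thmMAIN} (1)]
Condition (A2) follows from \eqref{cast} and \eqref{rhoZ}, with $s=n-\alpha$. By \eqref{HS}, the second difference of $\dim(S/J)_j$ equals $1$ for $0\leq j<n$ and $\rho_{j-n}-2$ for $j\geq n$. These numbers add up to zero, because $\dim(S/J)_j$ is eventually constant. This is (A3).

Let $\ell_1,\ell_2$ be linear forms defining a general point $P$. They form a regular sequence on $R$, which is the kernel of a map of free modules. Hence $\rho_k=\dim(R/(\ell_1,\ell_2)R)_k$. Let $\kappa_k\leq2$ be the rank of the submodule generated by $R_k$. Evaluation at $P$ shows that $\rho_k\geq\kappa_k$. If $\kappa_k=0$, then $\rho_k=0$. If $\kappa_k=1$, then every syzygy of degree at most $k$ is a polynomial multiple of one of minimal degree, since the entries of the latter are coprime, and so $\rho_k=1$. Therefore $\min(\rho_k,2)=\kappa_k$. This is non-decreasing in $k$, which proves (A1).
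\endproof

\begin{lem}
\label{lemadd}
Let $Z_1,Z_2$ be finite schemes, and let $G\in I_{Z_1}$ be a form of degree $\gamma$ which vanishes nowhere on $Z_2$. Assume that, for some integer $a$,
$$(I_{Z_1})_j=G\cdot S_{j-\gamma}\ \text{ for } j\leq a,\qquad H^1(\I_{Z_2}(j-\gamma))=0\ \text{ for } j>a.$$
Then $Z=Z_1\cup Z_2$ satisfies $H_Z(j)=H_{Z_1}(j)+H_{Z_2}(j-\gamma)$ for all $j$.
\end{lem}

\proof
Since $I_Z:G=I_{Z_2}$, it is enough to show that $I_Z+(G)=I_{Z_1}$. This is clear in degrees $j\leq a$. If $j>a$ and $P\in(I_{Z_1})_j$, there is $Q\in S_{j-\gamma}$ such that $P-GQ$ vanishes on $Z_2$, and hence on $Z$.
\endproof

Let $\gamma\geq1$ and $a\geq\gamma-1$. We call a finite subscheme $Z$ of a curve $G=0$ of degree $\gamma$ a {\it $(\gamma,a)$-block} if the restriction map $(S/(G))_a\to H^0(\OO_Z(a))$ is bijective. The curve need not be reduced. For a block, $H_Z(j)=\dim(S/(G))_{\min(j,a)}$, that is
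$$\delta_Z(j)=\gamma[j=a+1]-[0\leq j<\gamma].$$
Induction on the number of blocks, using Lemma \ref{lemadd}, gives the following.

\begin{cor}
\label{corblocks}
Let $Z_0,Z_1,\dots$ be finitely many $(\gamma_i,a_i)$-blocks on curves $G_i=0$, such that $G_i$ vanishes nowhere on $Z_j$ for $i<j$. Assume that the integers $a_i'=a_i+\gamma_0+\dots+\gamma_{i-1}$ are non-increasing. Then the union $Z$ satisfies
$$\delta_Z(j)=\sum_i\gamma_i[j=a_i'+1]-\Big[0\leq j<\sum_i\gamma_i\Big],$$
and hence $H^1(\I_Z(j))=0$ for $j\geq a'_0$.
\end{cor}

We end this section with a formula for transversal unions. Let $D(f)\subset S^3$ be the module of derivations $\theta$ with $\theta(f)\in(f)$, graded by the degree of the coefficients. If $\theta_E$ is the Euler derivation, then $D(f)=S\theta_E\oplus AR(f)$. The associated vector bundle is $\D_f=\OO(-1)\oplus\E_f$, and $\E_f^\vee=\E_f(n)$. Note that $\rho_k(f)=0$ for $k<0$.

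\begin{lem}
\label{lemunion}
Let $f_1=0$ and $f_2=0$ be reduced curves of degrees $n_1+1$ and $n_2+1$, meeting transversally at smooth points. Put $f=f_1f_2$ and $n=n_1+n_2+1$. Then, for every integer $k$,
$$\rho_{n+k}(f)=\rho_{n_1+k}(f_1)+\rho_{n_2+k}(f_2)+[k\geq-1]-3[k\geq 0].$$
\end{lem}

\proof
One has $D(f)=D(f_1)\cap D(f_2)$, and the sequence
$$0\to\D_f\to\D_{f_1}\oplus\D_{f_2}\to\OO^3\to 0$$
is exact. Indeed, $\D_{f_i}=\OO^3$ off the curve $f_i=0$, while at a common point the images of the two fibers are distinct planes in $\C^3$. The dual sequence is
$$0\to\OO^3\to\OO(1)^2\oplus\E_{f_1}(n_1)\oplus\E_{f_2}(n_2)\to\OO(1)\oplus\E_f(n)\to 0.$$
All its twists are exact on global sections, since $H^1(\OO(k))=0$. The claim follows by taking second differences.
\endproof

\section{Results involving a pencil of lines and the Bourbaki ideal}

Let $F\in S_r$ be reduced with $F(0,1,0)\ne0$, and let $V\in\C[x,z]_v$ be reduced, where $r,v\geq 1$. Then $f=VF$ is reduced, and $n=r+v-1$. The forms $F$ and $F_y$ are coprime, and define a finite scheme $X$. Put $\eta=V_z\partial_x-V_x\partial_z$. Let $W\subset X$ be defined by $(F,F_y,\eta F)$, and let $Y\subset X$ be defined by the saturated ideal
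$$I_Y=(F,F_y):\eta F.$$
The Euler formula gives
\begin{equation}
\label{local}
z\cdot\eta F\equiv vVF_x,\qquad x\cdot\eta F\equiv-vVF_z\qquad\text{modulo }(F,F_y).
\end{equation}
So, to compute $W$ and $Y$, one may replace $\eta F$ by $VF_x$ in the chart $z=1$, and by $VF_z$ in the chart $x=1$. These two charts cover $X$.

\begin{prop}
\label{proppencil}
There is an exact sequence
\begin{equation}
\label{bourbaki}
0\to S(-r)\to AR(f)\to I_Y(1-v)\to 0.
\end{equation}
Moreover, $\rho_k=\rho_k(f)$ is given by each of the formulas
\begin{align}
\rho_k&=[k\geq r]+[k\geq v-1]+\delta_Y(k-v+1),\label{rhoY}\\
\rho_k&=[k\geq r]+[k\geq n-1]+[n\leq k<n+r-1]+\delta_W(n+r-2-k).\label{rhoW}
\end{align}
\end{prop}

When $r=mdr(f)$, the ideal $I_Y$ is the Bourbaki ideal used in \cite[Section 3]{DS3}.

\proof
The determinant of $\theta_E,\partial_y,\eta$ is $-vV$. By Saito's criterion \cite{Sa}, these derivations form a basis of $D(V)$. Since $D(f)=D(V)\cap D(F)$, we get
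$$AR(f)\simeq D(f)/S\theta_E\simeq\{A\eta+B\partial_y \ :\ A\,\eta F+BF_y\in(F)\}.$$
The map $A\eta+B\partial_y\mapsto A$ has image $I_Y$ and kernel $S\cdot F\partial_y$. This proves \eqref{bourbaki}, and hence \eqref{rhoY}. The same description identifies $AR(f)_k$ with $R'_{k+r-1}$, where $R'$ is the syzygy module of $F,F_y,\eta F$. These forms have degrees $r,r-1,n-1$, so Lemma \ref{lemdual} gives \eqref{rhoW}.
\endproof

\proof[Proof of Theorem \ref{thm3syz}]
The conditions are necessary by \cite[Theorem 2.4]{DS3}. Assume that they hold, and put
$$r=d_1,\qquad v=d-d_1,\qquad \gamma=d_1+d_2-n,\qquad\lambda=d_1+d_3-n.$$
Then $1\leq\gamma\leq\lambda\leq r$ and $v=d_2+1-\gamma\geq r+1-\gamma$. If $\gamma=r$, then $d_2=d_3=d-1$. In this case take $f=g(x,y)+z^d$, where $g$ has exactly $d_1+1$ distinct linear factors, see \cite[Example 4.5]{DS3}.

Let $\gamma<r$. It suffices to find $F$ and $V$ such that $Y$ is a complete intersection of type $(\gamma,\lambda)$. Indeed, \eqref{bourbaki} then gives a resolution of $AR(f)$ with generators of degrees $d_1,d_2,d_3$ and one relation of degree $d_3+\gamma>d_3$. Such a resolution is minimal.

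We take for $F$ the homogenization of $P(y)-Q(x)$, where $P$ and $Q$ have degree $r$. Then $F$ is reduced and $X$ lies in the chart $z=1$. At a point $(x_0,y_0)$ of $X$, one has $P(y)-P(y_0)\in(P'(y))$, and so
$$(F,F_y)=(Q(x)-Q(x_0),P'(y)).$$
This ideal contains $(x-x_0)F_x$. Hence the point is not in $Y$ if $V(x_0,1)=0$. On the other hand, $Y=X$ near this point if $V(x_0,1)Q'(x_0)\ne0$.

For $0\leq j<r$, let $\beta_j$ be the polynomial with $\beta_j(0)=0$, $\beta_j(1)=1$ and derivative proportional to $\xi^j(1-\xi)^{r-1-j}$. Then $\beta_j$ vanishes to order $j+1$ at $0$, and $\beta_j-1$ vanishes to order $r-j$ at $1$. All the other roots of these two polynomials are simple.

\medskip
\noindent{\bf Case 1. $\lambda<r$.} Take $P=\beta_\lambda$ and $Q=\beta_{r-1-\gamma}$. Let $V$ vanish at $x=0$ and at the $r-\gamma$ distinct roots of $Q-1$, its other factors being general. Then $Y$ is defined by $y^\lambda$ and by $Q(x)/x^{r-\gamma}$, which has degree $\gamma$.

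\medskip
\noindent{\bf Case 2. $\lambda=r$.} Take $P=\beta_\gamma$ and $Q=1-x^r$. Let $V$ be the product of $x$ and of general factors. Then $Y$ is defined by $y^\gamma$ and $x^r-1$.
\endproof

Next we regard the Laguerre polynomial $L_k^{(x)}(y)$ as a polynomial in both its variable and its parameter. This is suggested by the classical factorization of its discriminant into linear factors in $x$, see \cite[\S6.71]{Sz}. Its homogenization is
$$L_k=\sum_{i=0}^k\frac{(-y)^i}{i!\,(k-i)!}\prod_{j=i+1}^k(x+jz)\in S_k.$$
For $z=1$ one has $\sum_kL_kT^k=(1-T)^{-x-1}\exp(-yT/(1-T))$. We need the following identities. The first three are in \cite[\S5.1]{Sz}, and the last one follows by differentiating the generating function with respect to $x$.
\begin{gather}
yz\,\partial_y^2L_k+(x+z-y)\partial_yL_k+kL_k=0,\label{L0}\\
(k+1)L_{k+1}=(x-y+(2k+1)z)L_k-z(x+kz)L_{k-1},\label{L1}\\
y\,\partial_yL_k=kL_k-(x+kz)L_{k-1},\label{L2}\\
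\partial_xL_k=\sum_{i=1}^k\frac{z^{i-1}}{i}L_{k-i}.\label{L3}
\end{gather}

\begin{lem}
\label{lemLag}
Let $F=L_r$ and assume that $z$ divides $V$. Then $F$ is reduced, and $Y$ is the disjoint union of the schemes defined by $(x+jz,y^{j-1})$, for those $j\in\{2,\dots,r\}$ such that $x+jz$ does not divide $V$.
\end{lem}

\proof
Consider first the chart $z=1$. A non-zero solution of the differential equation \eqref{L0} has no multiple root other than $y=0$. Hence $F$ and $F_y$ can vanish together only at the points $(-j,0)$ with $1\leq j\leq r$. In particular $F$ is reduced. Near $(-j,0)$ the definition of $L_r$ gives $F=(x+j)U_1+y^jU_2$, with units $U_1$ and $U_2$. So $F_x$ is a unit and $(F,F_y)=(x+j,y^{j-1})$. By \eqref{local}, the scheme $Y$ is as claimed in this chart.

The only point of $F=0$ on the line $z=0$ is $(1:1:0)$. We work in its local ring, where all the $x+kz$ are units. By \eqref{L2}, $L_{r-1}\in(F,F_y)$. By \eqref{L1} and induction on $i$, we get $z^{i-1}L_{r-i}\in(F,F_y)$ for $1\leq i\leq r$. Now \eqref{L3} gives $F_x\in(F,F_y)$, and the Euler formula gives $zF_z\in(F,F_y)$. Hence $VF_z\in(F,F_y)$, and this point is not in $Y$.
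\endproof

\begin{prop}
\label{proptop}
Every $n$-admissible sequence with $\rho_n=2$ equals $\rho(f)$ for some reduced curve of degree $n+1$.
\end{prop}

\proof
Let $r\leq r'\leq n$ be the first indices with $\rho_r\geq1$ and $\rho_{r'}\geq2$. By (A1) and (A2) we can write
$$\rho_k=[k\geq r]+[k\geq r']+\sum_{i=0}^{\gamma-1}[k=k_i],$$
with $\gamma\geq0$ and $n-1\geq k_0\geq\dots\geq k_{\gamma-1}\geq r'$. Condition (A3) reads $r+r'-\gamma=n$. If $r=0$, then $\gamma=0$ and $r'=n$, and we take $n+1$ concurrent lines.

Let $r\geq 1$. Put $v=n+1-r=r'+1-\gamma$ and $\lambda_i=k_i+1-v-i$, so that
$$r-1\geq\lambda_0>\dots>\lambda_{\gamma-1}\geq 1.$$
Take $F=L_r$. Let $V$ be the product of $z$, of the forms $x+jz$ with $2\leq j\leq r$ and $j-1\notin\{\lambda_i\}$, and of $v-(r-\gamma)\geq1$ general linear forms in $x,z$. By Lemma \ref{lemLag}, $Y$ is a union of $(1,\lambda_i-1)$-blocks. Corollary \ref{corblocks} gives
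$$\delta_Y(j)=\sum_i[j=\lambda_i+i]-[0\leq j<\gamma].$$
Substituting this in \eqref{rhoY}, we get $\rho(VF)=\rho$.
\endproof

\section{Curves with a prescribed singular scheme}

We first construct blocks on a multiple line which can serve as singular schemes. We work in the affine plane $z=1$. Fix $\gamma\geq1$ and $a\geq\gamma-1$, and put
$$\mu=\lfloor\gamma/2\rfloor,\qquad q=a+1-\mu\geq 1.$$
Let $\varphi\in\C[x]$ have degree at most $\gamma$, let $b\in\C$, and put $u=y-\varphi(x)$. For $\gamma$ odd, let $K_0$ and $K$ be the unit ideal of $\C[x,y]$. For $\gamma$ even, let
$$K_0=(x,(y-b)^\mu),\qquad K=(x^2,x(y-b)^\mu,(y-b)^{\mu+1}).$$
Consider the ideals
$$I=(x^\gamma)+u^qK_0,\qquad I'=(x^{\gamma+1})+u^qK,\qquad I''=(x^{\gamma+1})+u^{q+1}K.$$
When $b\ne\varphi(0)$, their localizations at $P=(0,\varphi(0))$ are
$$(x^\gamma,u^q),\qquad(x^{\gamma+1},u^q),\qquad(x^{\gamma+1},u^{q+1}).$$
For $\gamma$ even they have one further zero, $Q=(0,b)$, where their localizations are $K_0$, $K$ and $K$. The equation of our curve will lie in $I''$ and its Tjurina ideal will be $I$. The ideal $I'$ controls the deformations of the curve when $\varphi$ moves.

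\begin{lem}
\label{lemblock}
For general $(\varphi,b)$ the following hold.
\begin{enumerate}
\item The ideal $I$ defines a $(\gamma,a)$-block on the curve $x^\gamma=0$.
\item The polynomials of degree at most $a+1$ map onto $\C[x,y]/I'$.
\item The polynomials of degree at most $a+2$ map onto $\C[x,y]/I''$.
\end{enumerate}
\end{lem}

\proof
The ideals $K_0$ and $K$ do not change if $y-b$ is replaced by $u+\varphi(0)-b$. So each of $I,I',I''$ has the form $\oplus_ix^ip_i(u)\C[u]$, with monic polynomials $p_i$ whose degrees do not depend on $(\varphi,b)$. The three quotients therefore form vector bundles over the space of all pairs $(\varphi,b)$, and our claims are open conditions. It is enough to prove them for $b=0$ and $\varphi\equiv x^2$ modulo $x^{\gamma+1}$.

We may then take $u=y-x^2$, and the three ideals are generated by monomials in $x$ and $u$. Give $x$ the weight $1$, and $y,u$ the weight $2$. For $g\geq1$ and $e\geq g-1$, let
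$$\Theta(g,e)=\{x^iy^j\ :\ i<g,\ i+j\leq e\}.$$
The generating function of the weights of these monomials is
\begin{equation}
\label{series}
\sum_{i=0}^{g-1}T^i\,\frac{1-T^{2(e-i+1)}}{1-T^2}=\frac{(1-T^g)(1-T^{2e+3-g})}{(1-T)(1-T^2)}.
\end{equation}

{\it Claim. If an ideal $\mathfrak a$ is generated by monomials in $x,u$, and $\C[x,y]/\mathfrak a$ has the weighted Hilbert series \eqref{series}, then $\Theta(g,e)$ is a basis of $\C[x,y]/\mathfrak a$.}

Fix a weight $\omega$. Let $x^{\omega-2l_k}u^{l_k}$, with $l_1<\dots<l_N$, be the monomials of this weight which are not in $\mathfrak a$. By assumption $\Theta(g,e)$ also has $N$ monomials of weight $\omega$, say $x^{\omega-2j_k}y^{j_k}$ with $j_1<\dots<j_N$. If $x^iy^j\in\Theta(g,e)$ and $i\geq2$, then $x^{i-2}y^{j+1}\in\Theta(g,e)$. So the $j_k$ are the $N$ largest integers not exceeding $\omega/2$, and hence $l_k\leq j_k$ for all $k$. Since
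$$x^{\omega-2j}y^j=\sum_l\binom{j}{l}x^{\omega-2l}u^l,$$
the transition matrix is $\big(\binom{j_h}{l_k}\big)_{h,k}$. By \cite[Corollary 2]{GV}, a binomial determinant formed from two strictly increasing sequences of non-negative integers with $l_k\leq j_k$ is positive. This proves the Claim.

Summing geometric series, one checks that the following ideals have the series \eqref{series}, for the indicated values of $g$ and $e$.
$$
\begin{array}{lll}
\text{(a)}\quad (x^g,u^h), & g=2\nu+1, & e=h+\nu-1;\\[2pt]
\text{(b)}\quad (x^g)+u^h(x,u^\nu), & g=2\nu, & e=h+\nu-1;\\[2pt]
\text{(c)}\quad (x^g)+u^h(x^2,xu^\nu,u^{\nu+1}), & g=2\nu+1\geq3, & e=h+\nu.
\end{array}
$$
For $\gamma$ even, $I$ is of type (b) with $e=a$, while $I'$ and $I''$ are of type (c) with $e=a+1$ and $e=a+2$. For $\gamma$ odd, $I$ is of type (a) with $e=a$. In this case $I'$ and $I''$ contain the ideals of type (b) with $g=\gamma+1$ and $h=q$, respectively $h=q+1$, for which $e=a+1$, respectively $e=a+2$. Finally, $\Theta(\gamma,a)$ homogenizes to a basis of $(S/(x^\gamma))_a$. All three assertions follow.
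\endproof

Now let $c_0,\dots,c_{s-1}$ be positive integers with sum $t\geq1$, and put $c_i=0$ for all other integers $i$. For $0\leq i<s$ set
$$\gamma_i=c_i-1,\qquad a_i=c_i+\dots+c_{s-1}-2\geq\gamma_i-1.$$
For each $i$ with $\gamma_i\geq1$, apply the above construction to $(\gamma_i,a_i)$, with $x$ replaced by $x-i$. Fix general values $b_i$. Let $\U$ be a non-empty open set of tuples $\varphi=(\varphi_i)$ for which the conclusions of Lemma \ref{lemblock} hold and $P_i\ne Q_i$. For $\varphi\in\U$, let $Z\subset Z'\subset Z''$ be the unions of the schemes defined by the ideals $I_i$, $I_i'$ and $I_i''$ respectively.

Since $a_i+\gamma_0+\dots+\gamma_{i-1}=t-2-i$, Corollary \ref{corblocks} gives
\begin{equation}
\label{deltaZ}
\delta_Z(j)=\sum_{i=0}^{s-1}(c_i-1)[j=t-1-i]-[0\leq j<t-s].
\end{equation}
The forms $G\prod_{j<i}(x-jz)^{c_j}$ with $G\in S_{a_i+1}$ have degree $t-1$. They vanish on the parts of $Z'$ of index $j<i$, and by Lemma \ref{lemblock} they take arbitrary values on the part of index $i$. The same argument applies to $Z''$ in degree $t$. Hence
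\begin{equation}
\label{vanish}
H^1(\I_{Z'}(t-1))=0,\qquad H^1(\I_{Z''}(t))=0.
\end{equation}
By Castelnuovo--Mumford regularity, $\I_{Z'}(t)$ and $\I_{Z''}(t+1)$ are globally generated.

\begin{thm}
\label{thmF}
For every $p\geq1$ there are $\varphi\in\U$, a linear form $\ell\notin\C z$ and a form $w\in S_t$ such that
$$F=\ell^{\,r}+z^pw,\qquad r=p+t,$$
has the following properties.
\begin{enumerate}
\item The form $w$ does not vanish at the point $P_\infty:\ell=z=0$.
\item In the chart $z=1$, the singular scheme of $F=0$ is $Z$.
\item In the chart $z=1$, the line $\ell=0$ meets $F=0$ transversally at smooth points.
\end{enumerate}
In particular $F$ is reduced.
\end{thm}

\proof
Let $\X$ be the set of $(\varphi,\ell,w)\in\U\times S_1\times S_t$ such that $F=\ell^r+z^pw$ vanishes on $Z''$. The form $z$ is invertible on $Z''$. So, by \eqref{vanish}, $\X$ is an affine bundle over $\U\times S_1$. Its fibers may be too small for Bertini's theorem, and we have to move $\ell$ and $\varphi$ as well. In local computations we drop the index $i$, and write $x$ for $x-i$.

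\medskip
\noindent{\bf Step 1. The points $P_i$.} Near $P=P_i$ write
\begin{equation}
\label{FP}
F=Ux^{\gamma+1}+U'u^{q+1}.
\end{equation}
The values $U(P)$ and $U'(P)$ are the coordinates of $F$ in $I''/\m_PI''$, and they are regular functions on $\X$. We show that neither is identically zero.

Fix $\varphi$, and write any $G\in(I_{Z''})_r$ as a sum of powers $\sum_j\ell_j^r$. Choose $w_j$ with $(\varphi,\ell_j,w_j)\in\X$. Then
$$G=\sum_j(\ell_j^r+z^pw_j)-z^p\sum_jw_j,$$
and the last term also comes from a point of $\X$, with $\ell=0$. So the forms $F$ over $\varphi$ span $(I_{Z''})_r$. As $r\geq t+1$, the sheaf $\I_{Z''}(r)$ is globally generated, and our assertion follows.

Since $\X$ is irreducible, we can fix $\ell\notin\C z$ such that the following open subset $\X^\circ$ of the fiber over $\ell$ is non-empty: all the $U(P_i)$ and $U'(P_i)$ are non-zero, and $\ell$ vanishes nowhere on $Z$. The variety $\X^\circ$ is smooth and irreducible. For each of its points, \eqref{FP} and Nakayama's lemma show that the Tjurina ideal of $F$ at $P_i$ is $(x^\gamma,u^q)$, as required.

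\medskip
\noindent{\bf Step 2. Tangent vectors.} We claim that, at every point of $\X^\circ$, the image of the differential of the map $w:\X^\circ\to S_t$ contains $(I_{Z'})_t$. Let $\dot w\in(I_{Z'})_t$ and $\epsilon^2=0$. We look for $\dot\varphi$ such that $F+\epsilon z^p\dot w$ vanishes on the scheme $Z''$ attached to $\varphi+\epsilon\dot\varphi$.

At the points $Q_i$ this is automatic, since $K$ does not depend on $\varphi$ and contains $\dot w$. At $P_i$ we have
$$F=Ux^{\gamma+1}+U'(u-\epsilon\dot\varphi)^{q+1}+\epsilon(q+1)U'\dot\varphi\,u^q,$$
so the condition is
$$\dot w+(q+1)U'\dot\varphi\,u^q\in(x^{\gamma+1},u^{q+1}).$$
Here $\dot w\in(x^{\gamma+1},u^q)$. The quotient $(x^{\gamma+1},u^q)/(x^{\gamma+1},u^{q+1})$ is free over $\C[x]/(x^{\gamma+1})$ with basis $U'u^q$. Hence the condition has a solution $\dot\varphi$ of degree at most $\gamma$, and the claim is proved.

\medskip
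\noindent{\bf Step 3. The other points.} We combine Step 2 with the global generation of $\I_{Z'}(t)$. First, $w(P_\infty)$ is not constant on $\X^\circ$, so (1) holds at a general point.

Next, the class of $F$ in $K/\m_QK\simeq\C^3$ at $Q=Q_i$ defines a submersion $\X^\circ\to\C^3$. Put $\xi=y-b$ and write $F=U_1x^2+U_2x\xi^\mu+U_3\xi^{\mu+1}$. Modulo $\m_QK_0$ we have
$$F_x\equiv2U_1x+U_2\xi^\mu,\qquad F_y\equiv\mu U_2\xi^{\mu-1}x+(\mu+1)U_3\xi^\mu.$$
For general values $U_j(Q)$, the determinant $2(\mu+1)U_1U_3-\mu U_2^2\xi^{\mu-1}$ is a unit. So the Tjurina ideal of a general $F$ at $Q$ is $K_0$.

Finally, consider the pairs formed by a point of $\X^\circ$ and a point $A\in\C^2$ outside the corresponding scheme $Z$. On this smooth variety the function $F(A)$ has nowhere vanishing differential, by Step 2. Its zero locus is therefore smooth, and by generic smoothness so is its general fiber over $\X^\circ$. Thus a general $F$ has no singular point in $\C^2\setminus Z$, which completes the proof of (2). The same argument, with $A$ restricted to the line $\ell=0$, proves (3).
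\endproof

\begin{cor}
\label{corlow}
There is an irreducible curve $F=0$ of degree $t+1$ with singular scheme $Z$ and
$$\rho_k(F)=2[k\geq t]+c_{k-t}.$$
\end{cor}

\proof
Take $p=1$ in Theorem \ref{thmF}. The only point of $F=0$ on $z=0$ is $P_\infty$, and it is smooth. So the singular scheme is $Z$, and the formula follows from \eqref{rhoZ} and \eqref{deltaZ}. A factorization $F=F_1F_2$ would give the non-zero syzygy $\nabla F_1\times\nabla F_2$ of degree $t-1$, whereas $\rho_k(F)=0$ for $k<t$.
\endproof

\proof[Proof of Theorem \ref{thmSING}]
The hypothesis gives $\Delta H_Z(j)=0$ for $j\geq n-1$. Hence $\alpha\leq n-1$ and $\delta_Z(j)=0$ for $j\geq n$. Put $s=n-\alpha$ and $c_i=1+\delta_Z(n-1-i)$ for $0\leq i<s$. By \eqref{cast}, these are positive integers with sum $n$, and $\delta_Z$ is the function \eqref{deltaZ} with $t=n$. Now apply Corollary \ref{corlow}.
\endproof

\begin{cor}
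\label{corrows}
Let $p\geq1$, $p'\geq0$ and $n=p+p'+t$. There is a reduced curve $f=0$ of degree $n+1$ with
$$\rho_k(f)=[k\geq n-p]+[k\geq n-p']+c_{k-n}.$$
\end{cor}

\proof
Take $F$ as in Theorem \ref{thmF}, of degree $r=p+t=n-p'$. Choose a point $O$ of the line $\ell=0$ with $F(O)\ne0$. Change coordinates so that $O=(0:1:0)$, $\ell$ becomes $x$, and the former $z$ becomes $y$. Then $F=x^r+y^pw$ and $P_\infty=(0:0:1)$. Let $V$ be the product of $x$ and of $p'$ general linear forms in $x,z$, and put $f=VF$.

We compute the scheme $W$ of Section 3 by \eqref{local}. Off the lines $V=0$, it is the singular scheme $Z$ of $F$. By Theorem \ref{thmF} (3), the only point of these lines which can belong to $X$ is $P_\infty$. There $w$ is a unit and $(F,F_y,xF_x)=(x^r,y^{p-1})$. Thus $W=B\cup Z$, where $B$ is the complete intersection $x^r=y^{p-1}=0$, and
$$\delta_B(j)=[r\leq j<r+p-1]-[0\leq j<p-1].$$
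Lemma \ref{lemadd} applies with $G=y^{p-1}$ and $a=r-1$, because $H^1(\I_Z(j))=0$ for $j\geq t-1$. Together with \eqref{deltaZ} it gives
$$\delta_W(j)=[r\leq j<r+p-1]+\sum_{i=0}^{s-1}(c_i-1)[j=r-2-i]-[0\leq j<r-1-s].$$
For $j=n+r-2-k$, the right hand side is
$$[n-p\leq k<n-1]+\sum_{i=0}^{s-1}(c_i-1)[k=n+i]-[n+s\leq k<n+r-1].$$
The claim now follows from \eqref{rhoW}.
\endproof

\section{The proof of the main theorem, and the pinched sequences}

\proof[Proof of Theorem \ref{thmMAIN} (2)]
Let $\rho$ be $n$-admissible and not pinched. Put $c_i=\rho_{n+i}-2$ for $0\leq i<s$, and $t=\sum_ic_i$. Condition (A3) becomes
\begin{equation}
\label{sum}
\rho_0+\dots+\rho_{n-1}+t=n.
\end{equation}
If $t=0$, we use Proposition \ref{proptop}. Let $t\geq1$. If $\rho_k\geq3$ for some $k<n$, then $\rho_{n-1}\geq2$ by (A1), and in fact $\rho_{n-1}\geq3$ because $\rho$ is not pinched. So two cases remain.

\medskip
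\noindent{\bf Case 1. $\rho_k\leq2$ for all $k<n$.} Let $p$ and $p'$ be the numbers of indices $k<n$ with $\rho_k\geq1$ and with $\rho_k=2$ respectively. By (A1) and \eqref{sum},
$$\rho_k=[k\geq n-p]+[k\geq n-p']+c_{k-n},\qquad n=p+p'+t.$$
Apply Corollary \ref{corlow} if $p=0$, and Corollary \ref{corrows} if $p\geq1$.

\medskip
\noindent{\bf Case 2. $\rho_{n-1}\geq3$.} By \eqref{sum}, at most $n-t-2$ of the terms $\rho_0,\dots,\rho_{n-1}$ are non-zero, and by (A1) they are the last ones. So $\rho_k=0$ for $k\leq t$. Put $n_1=n-t-1\geq2$, and define
$$\rho'_k=\rho_{k+t+1}-[k=n_1-1]\ \text{ for }0\leq k<n_1,\qquad\rho'_k=2\ \text{ for }k\geq n_1.$$
This sequence is $n_1$-admissible. By Proposition \ref{proptop}, it equals $\rho(f_1)$ for a reduced curve of degree $n_1+1$. Let $f_2=0$ be a general projective transform of the curve of degree $t+1$ in Corollary \ref{corlow}. The two curves meet transversally at smooth points, and their union has degree $n+1$. By Lemma \ref{lemunion}, the number $\rho_{n+k}(f_1f_2)$ equals $\rho'_{n_1+k}$ for $k\leq-2$, it equals $\rho'_{n_1-1}+1$ for $k=-1$, and it equals $2+c_k$ for $k\geq0$. Hence $\rho(f_1f_2)=\rho$.
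\endproof

Every rank two bundle on $\PP^2$ has a twist $\E$ which is the kernel of a map $\OO^3\to\OO(n)$ given by three forms without common factor. Only such twists can be isomorphic to the logarithmic bundle $\E_f$ of a curve. The next result shows that all of them, except perhaps the one with the least $n$, have the cohomology of a logarithmic bundle.

\begin{cor}
\label{corBUNDLE}
Let $\E\subset\OO^3$ be the syzygy bundle of three forms of degree $n\geq1$ without common factor. For every $j\geq1$ there is a reduced curve $f=0$ of degree $n+1+2j$ such that
$$h^i(\E_f(k))=h^i(\E(k-j))\quad\text{for all } i \text{ and } k.$$
\end{cor}

\proof
The sequence $\rho'_k=\rho_{k-j}$ is $n'$-admissible for $n'=n+2j$. If $\rho'_{n'-1}=\rho_{n+j-1}$ equals $2$, then so does $\rho'_{n'}$, by (A2). So $\rho'$ is not pinched, and Theorem \ref{thmMAIN} gives a curve with the required values of $h^0$. These determine $h^2$ by Serre duality. They also determine the Hilbert polynomial, and hence $h^1$.
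\endproof

Being pinched is not in itself an obstruction, as the following example shows.

\begin{ex}
\label{ex7}
Take $V=xz(x-2z)$ and
$$F=3y^4-8y^3z+6y^2z^2-6x^2y^2+7x^4+6x^2z^2-z^4.$$
Then $F_y=12y(y-z-x)(y-z+x)$, and
$$F(x,0,z)=(7x^2-z^2)(x^2+z^2),\qquad F(x,z\pm x,z)=4x^3(x\mp2z).$$
So $X$ consists of four reduced points on $y=0$, the reduced points $(\pm2:3:1)$, and a scheme supported at $(0:1:1)$. At the six reduced points $F$ is smooth, so $F_x\ne0$. At the last point, put $z=1$ and $u=y-1$. Then
$$F=4u^3-12x^2u+(3u^4-6x^2u^2+7x^4).$$
The initial forms of $F$ and $F_y$ are coprime, of degrees $3$ and $2$, so $(F,F_y)$ contains $\m^4$. Since $xF_x+uF_y-3F\in\m^4$, this point is not in $Y$. Hence $Y$ consists of the four collinear points and of $(-2:3:1)$. By Corollary \ref{corblocks} and \eqref{rhoY}, the curve $f=VF=0$ of degree $7$ has the pinched sequence
$$\rho(f)=(0,0,0,0,3,2,3,2,2,\dots).$$
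\end{ex}

\proof[Proof of Corollary \ref{corCOUNT}]
By \eqref{sum}, an $n$-admissible sequence amounts to two words in positive integers, with total sum $n$. The first word lists the non-zero $\rho_k$ with $k<n$. It consists of some letters $1$ followed by some letters $\geq2$, so its generating function is $1/(1-T-T^2)$. The second word $(c_0,\dots,c_{s-1})$ is arbitrary. The admissible sequences are therefore counted by
$$\frac{1}{1-T-T^2}\cdot\frac{1-T}{1-2T}=\frac{2}{1-2T}-\frac{1+T}{1-T-T^2},$$
whose coefficient of $T^n$ is $2^d-\Phi_{d+1}$.

A sequence is pinched exactly when the first word ends in $2$ and contains a letter $\geq3$, and the second word is not empty. Such sequences are counted by
$$T^2\Big(\frac{1}{1-T-T^2}-\frac{1}{(1-T)(1-T^2)}\Big)\frac{T}{1-2T}=T^6+\cdots.$$
The dominant pole is $T=1/2$, and the coefficient of $T^n$ is asymptotic to $2^n/6=2^d/12$. The two bounds now follow from Theorem \ref{thmMAIN}. For $d\leq7$ there is exactly one pinched sequence, and it is realized in Example \ref{ex7}.
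\endproof

Thus $N_d=5,\,11,\,24,\,51,\,107$ for $d=3,\,4,\,5,\,6,\,7$. A positive answer to the following question would give $N_d=2^d-\Phi_{d+1}$ in every degree.

\begin{question}
Is every pinched $n$-admissible sequence equal to $\rho(f)$ for some reduced curve of degree $n+1$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ALS} R. Alvarenga, M. Lozano, P. Salehyan, On the Bourbaki degree of plane projective curves, arXiv:2605.06956.

\bibitem{DBull} A. Dimca, Syzygies of Jacobian ideals and defects of linear systems, Bull. Math. Soc. Sci. Math. Roumanie 56 (2013), 191--203.

\bibitem{DIPS} A. Dimca, G. Ilardi, P. Pokora, G. Sticlaru, Construction of free curves by adding lines to a given curve, arXiv:2301.01117.

\bibitem{DSexp} A. Dimca, G. Sticlaru, On the exponents of free and nearly free projective plane curves, Rev. Mat. Complut. 30 (2017), 259--268.

\bibitem{DS3} A. Dimca, G. Sticlaru, Plane curves with three syzygies, minimal Tjurina curves, and nearly cuspidal curves, arXiv:1810.11766.

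\bibitem{DSmax} A. Dimca, G. Sticlaru, Jacobian syzygies, Fitting ideals, and plane curves with maximal global Tjurina numbers, Collect. Math. 73 (2022), 391--409.

\bibitem{DSBetti} A. Dimca, G. Sticlaru, Graded Betti numbers of the Jacobian algebra and total Tjurina numbers of plane curves, arXiv:2601.08583.

\bibitem{dPW} A. A. du Plessis, C. T. C. Wall, Application of the theory of the discriminant to highly singular plane curves, Math. Proc. Cambridge Philos. Soc. 126 (1999), 259--266.

\bibitem{GV} I. Gessel, G. Viennot, Binomial determinants, paths, and hook length formulae, Adv. Math. 58 (1985), 300--321.

\bibitem{GLS} G.-M. Greuel, C. Lossen, E. Shustin, Plane curves of minimal degree with prescribed singularities, Invent. Math. 133 (1998), 539--580.

\bibitem{Hi} A. Hirschowitz, La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables, Manuscripta Math. 50 (1985), 337--388.

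\bibitem{JMNR} M. Jardim, F. Monteiro, A. Nasrollah Nejad, Z. Ramos, Numerical invariants for three-generated ideals, arXiv:2609.12253.

\bibitem{MT} Maximal Tjurina line arrangements: pencils, direction hubs and the Dimca--Sticlaru conjecture for $d-r\le 70$, preprint, arXiv:2612.21035.

\bibitem{Sa} K. Saito, Theory of logarithmic differential forms and logarithmic vector fields, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980), 265--291.

\bibitem{Sz} G. Szeg\H{o}, Orthogonal Polynomials, 4th ed., Amer. Math. Soc. Colloq. Publ. 23, Providence, 1975.

\end{thebibliography}

\end{document}
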